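\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[$K$-theory of complete intersection singularities]
{Algebraic $K$-theory of isolated complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In this paper, we determine the asymptotic $p$-primary structure of the
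algebraic $K$-groups of every isolated complete intersection singularity
over a finite field of characteristic $p$. For the cusps $y^a=x^b$, these
groups were evaluated by Hesselholt--Nikolaus~\cite{hn} and by
Angeltveit~\cite{angeltveit}, following Hesselholt~\cite{h}. Those
calculations depend on the coordinate ring being a monoid algebra. We use
no monoid and no grading, and we allow every dimension, codimension, and
prime. The main point is that the principle behind~\cite{hn}, namely that
$K$-theory can be read off from the Hochschild mixed complex, holds modulo
$p$ for all of these singularities, up to an error of lower order.

Let $X$ be a local complete intersection of finite type over
$\mathbb{F}_p$ whose singular locus is finite and non-empty. Near a
singular point $x$, we write $X=\operatorname{Spec}(A)$ with
$A=P/(f_1,\dots,f_{c_x})$, where $P$ is smooth with \'etale coordinates
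$x_1,\dots,x_e$, and where the $f_i$ form a regular sequence in the square
of the maximal ideal of $x$. So $c_x$ is the embedding codimension. We let
$L=\mathbb{F}_p(\lambda_1,\dots,\lambda_{c_x})$, let $g_1,\dots,g_e$ be
the partial derivatives of the generic equation $\sum\lambda_if_i$, and
use Koszul homology to define
$$\textstyle \tau_x=\frac12\sum_j\dim_L H_j(g_1,\dots,g_e;A\otimes L).$$
This is a positive integer. If $c_x=1$, then it is the Tjurina number
$\dim_{\mathbb{F}_p}P/(f,\partial f/\partial x_1,\dots,\partial f/\partial x_e)$.
Finally, we let $c$ be the largest of the $c_x$, and we let $\tau$ be the
sum of the $\tau_x$ over the points with $c_x=c$.

\begin{bigthm}\label{thm:rank}
As $n$ tends to infinity,
$$\dim_{\mathbb{F}_p}K_n(X,\Z/p)=\Big(1-\frac1{p^c}\Big)\frac{\tau}{2^c\,c!}\,n^c+O(n^{c-1}).$$
\end{bigthm}

In particular, the $K$-groups determine $c$ and $\tau$. Our second theorem
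describes the integral $K$-groups. For an abelian group $G$, we write
$$\nu_s(G)=\dim_{\mathbb{F}_p}(G[p]\cap p^{s-1}G)/(G[p]\cap p^sG)$$
for the number of its cyclic summands of order $p^s$.

\begin{bigthm}\label{thm:summands}
There are rational numbers $\alpha_{s,\epsilon}\geq0$, indexed by
$s\geq1$ and $\epsilon\in\{0,1\}$, such that for every $s$ and for
$n\equiv\epsilon\pmod 2$,
$$\nu_s(K_n(X))=\alpha_{s,\epsilon}\,n^c+O(n^{c-1}).$$
Moreover, for such $n$, both $K_n(X)/p$ and $K_n(X)[p]$ have dimension
$(\sum_s\alpha_{s,\epsilon})n^c+o(n^c)$, and
$$\sum_{s\geq1}(\alpha_{s,0}+\alpha_{s,1})=\Big(1-\frac1{p^c}\Big)\frac{\tau}{2^c\,c!}.$$
\end{bigthm}

Thus, the orders of the cyclic summands have a limit distribution, and no
mass escapes to infinity. Both theorems come from a comparison that plays
the role of Goodwillie's rational theorem~\cite{goodwillie}. To state it,
we recall that $\TC^-_*(\mathbb{F}_p)=\Z_p[u,t]/(ut-p)$ with $\deg(u)=2$
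and $\deg(t)=-2$.

\begin{bigthm}\label{thm:comparison}
Let $s\geq1$, and let $w(n)=\lfloor(p-1)n/2\rfloor$. The kernel and the
cokernel of the map induced by the cyclotomic trace
$$K_n(X,\Z/p^s)\longrightarrow\pi_n\big(\TC^-(X)/(u^s,t^{w(n)})\big)$$
have length $O(n^{c-1})$.
\end{bigthm}

For $s=1$, the target is the $n$th homology group of $w(n)$ columns of
Connes' bicomplex. So it depends only on the Hochschild mixed complex, and
only on the degrees between about $n$ and $pn$.

For the cusp $y^a=x^b$ over $\mathbb{F}_p$, we have $\tau=(a-1)(b-1)$ if
$p\nmid ab$, and $\tau=a(b-1)$ if $p\mid a$. In both cases,
Theorem~\ref{thm:rank} agrees with the number of non-zero factors in the
$p$-typical decomposition in~\cite{hn}. By contrast, for $p\neq2,5$, the
singularity of $y^4=x^5+x^3y^2$ at the origin has $\tau=11$. So $K$-theory
distinguishes it from the equisingular cusp $y^4=x^5$, for which $\tau=12$.

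Exact calculations in all degrees are also known for truncated polynomial
algebras in one and several variables~\cite{hm,aghl}, and in mixed
characteristic, there are the results on $\Z/p^n$ in~\cite{akn,hls}. For
general singularities, Geisser--Hesselholt~\cite{gh} proved that the
relative $K$-groups of nilpotent ideals and the birelative $K$-groups are
of bounded exponent, and Clausen--Mathew--Morrow~\cite{cmm} identified
$p$-adic $K$-theory with $\TC$ in large degrees. We know of no earlier
determination of the number of cyclic summands, even for general plane
curves. Our results are asymptotic, however, and they do not give the
orders of the $K$-groups; see Remark~\ref{rem:final}.

\section{Preparations for the proofs}\label{sec:prep}

We write $k=\mathbb{F}_p$, and we take dimensions, differential forms, and
Hochschild homology relative to $k$. We write $\T$ for the circle group
and $\ell(G)$ for the length of a finite abelian $p$-group. A sequence of
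groups indexed by $n$ is \emph{negligible} if, for large $n$, the groups
are finite of length $O(n^{c-1})$. Implied constants may depend on $X$ and
on $s$.

For a $k$-algebra $A$, the spectrum $\TC(A)$ is the fiber of
$\varphi-\operatorname{can}\colon\TC^-(A)\to\TP(A)$
by~\cite{ns}. The two maps are linear over the corresponding ring maps for
$k$. We have $\TP_*(k)=\Z_p[t^{\pm1}]$ and, up to units in $\Z_p$,
\begin{equation}\label{eq:coefficients}
\operatorname{can}(t)=t,\qquad\operatorname{can}(u)=pt^{-1},\qquad
\varphi(t)=pt,\qquad\varphi(u)=t^{-1}.
\end{equation}
Moreover, $\TC^-(A)/t\simeq\THH(A)$ and $\TC^-(A)[t^{-1}]\simeq\TP(A)$,
and $\THH(A)/u\simeq\HH(A)$ as spectra with $\T$-action. Hence,
$\TC^-(A)/u\simeq\HC^-(A)$ and $\TP(A)/p\simeq\HP(A)$. For all of this,
see~\cite[Section~IV.4]{ns} and~\cite[Section~6]{bms}. It follows that
$\TC^-(A)/(u^v,t^w)$ has a finite filtration with quotients
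\begin{equation}\label{eq:cells}
\HH(A)[2i-2j],\qquad 0\leq i<v,\quad 0\leq j<w.
\end{equation}

Both $K/p^s$ and $\TC^-/(u^s,t^w)$ satisfy Zariski descent. On a smooth
scheme of dimension $d$, their homotopy groups vanish in degrees above
$d+2s$. This holds for the former by Geisser--Levine~\cite{gl}, and for
the latter by~\eqref{eq:cells} and the Hochschild--Kostant--Rosenberg
theorem. So, by excision, in large degrees their homotopy groups on $X$
are the direct sums of those on neighborhoods of the individual singular
points.

Therefore, until the last step of the proof of
Theorem~\ref{thm:summands}, we assume that $X=\operatorname{Spec}(A)$ with
$A=P/(f_1,\dots,f_c)$ as in the introduction, and that $A$ has a single
singular point $\mathfrak m$. Shrinking $X$, we also assume that $A$ admits
a second presentation as the quotient of a polynomial ring by a
Koszul-regular sequence. We view $P$ as an algebra over
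$k[z_1,\dots,z_c]$ via $z_i\mapsto f_i$, so that
$A\simeq P\otimes^L_{k[z_1,\dots,z_c]}k$.

\begin{proposition}\label{prop:hh}
The number $\tau$ is a positive integer, and for large $n$,
$$\dim\HH_n(A)=\frac{\tau}{(c-1)!}\Big(\frac n2\Big)^{c-1}+O(n^{c-2}),$$
where the error term is zero if $c=1$.
\end{proposition}

\begin{proof}
By Tate's resolution of the diagonal, $\HH_*(A)$ is the homology of
$$A\otimes_P\Omega_P^*\otimes\Gamma(\sigma_1,\dots,\sigma_c),\qquad
\deg(\sigma_i)=2,\qquad\partial\sigma_i^{[r]}=df_i\,\sigma_i^{[r-1]};$$
see~\cite{wolffhardt,br}. The summand in which the form degree and the
divided power degree add up to $j$ is $\bigwedge^jL_A[j]$, where $L_A$ is
the cotangent complex. It is a complex of finite free $A$-modules in
degrees from $2j-e$ to $2j$, and for $j>e$, its homology is supported at
$\mathfrak m$.

The graded $A$-linear dual of the whole complex is the Koszul complex of
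$g_1,\dots,g_e$ on $A[\lambda_1,\dots,\lambda_c]$, where $\lambda_i$ has
cohomological degree $2$. Let $H^*$ be its cohomology. Since
$A_{\mathfrak m}$ is Gorenstein of dimension $e-c$, local duality gives
$\dim\HH_n(A)=\dim H^{n+e-c}$ for large $n$. Now $H^*$ is finitely
generated over $A[\lambda_1,\dots,\lambda_c]$ and finite in each large
degree. So a tail of it is finitely generated over
$k[\lambda_1,\dots,\lambda_c]$.

The ranks of the even and odd parts of this tail are the dimensions over
$L$ of the even and odd Koszul cohomology of $g_1,\dots,g_e$ on
$A\otimes L$. The $g_j$ vanish simultaneously at the singular point and
nowhere else, so this cohomology is non-zero. Its Euler characteristic is
zero, since $e>\dim A_{\mathfrak m}$; see~\cite[Chapter~IV]{serre}. So
both ranks are equal to $\tau$, and the statement follows from the
existence of Hilbert polynomials.
\end{proof}

The next lemma uses a lifting argument in the style of
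Mathew~\cite{mathew} and Devalapurkar~\cite{devalapurkar}.

\begin{lemma}\label{lem:torsionfree}
Multiplication by $u$ is injective on $\THH_*(A)$.
\end{lemma}

\begin{proof}
We write $A=k[y]/(h_1,\dots,h_r)$ with $y$ a finite set of variables and
$(h_i)$ Koszul-regular, and we lift $h_i$ to $\tilde h_i\in\pi_0\MU[y]$.
The quotient of an even $\mathbb E_\infty$-ring $R$ by a non-zero-divisor
admits an $\mathbb E_1$-$R$-algebra
structure~\cite[Corollary~3.2]{ainfty}. So the tensor product $\tilde A$
over $\MU[y]$ of the $\MU[y]/\tilde h_i$ is an $\mathbb E_1$-$\MU$-algebra
with $k\otimes_{\MU}\tilde A\simeq A$. Let $Q=\THH(k/\MU)$. Since
$\MU\to Q$ factors through $k$, the $Q$-module
$$Q\otimes_{\THH(k)}\THH(A)\simeq\THH(A/\MU)
\simeq Q\otimes_{\MU}\THH(\tilde A/\MU)\simeq Q\otimes_k\HH(A)$$
is free.

Next, $\pi_*(k\otimes_{\MU}\THH(\MU))=H_*(SU,k)$ is an exterior algebra on
classes of odd degree~\cite{bcs}. So
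$Q/u\simeq k\otimes_{\THH(\MU)}\MU$ is even. As $Q$ is connective, it
follows that $Q$ is even, and then that $\pi_*Q$ is a non-zero free
$k[u]$-module. Therefore, $\THH(A)$ is a retract of a free
$\THH(k)$-module.
\end{proof}

Let $\mathcal F$ be the $\infty$-category of objects $D\in D(k)$ equipped
with an exhaustive increasing filtration $C$ and an exhaustive decreasing
filtration $F$. It is symmetric monoidal under Day convolution in each
filtration. The derived de Rham complex $L\Omega_R$, with its conjugate
filtration $C$ and its uncompleted Hodge filtration $F$, is a commutative
algebra in $\mathcal F$. We recall the following from~\cite{bhatt}.

The functor $L\Omega$ is left Kan extended from polynomial algebras, where
it satisfies the K\"unneth formula, so it preserves derived pushouts. For
smooth $R$, it is $\Omega_R$ with the canonical and the stupid filtration.
The $j$th graded piece of either filtration is $\bigwedge^jL_R[-j]$. Both
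filtrations are $R$-linear via Frobenius and commute with localization.

For $D$ in $\mathcal F$, we set
$$Y(D;i,j)=\operatorname{fiber}(C_iD\to D/F^jD).$$
By the description of $\bigwedge^jL_A$ above, both $C_iL\Omega_A$ and
$L\Omega_A/F^j$ have cohomology only in degrees from $0$ to $e$. The
following result is the heart of the paper. It says that the conjugate
filtration is nearly opposite to the Hodge filtration, once the latter is
sped up by the factor $p$.

\begin{proposition}\label{prop:cartier}
For every integer $\delta$, the total dimension of the cohomology of
$Y(L\Omega_A;i,pi+\delta)$ is $O(i^{c-1})$.
\end{proposition}

\begin{proof}
The dimension in question is finite for large $i$. Indeed, the cohomology
is a finitely generated $A$-module, and it vanishes on the smooth locus,
where both $C_iL\Omega_A$ and $L\Omega_A/F^{pi+\delta}$ are the full de
Rham complex.

Let $E=k\langle z\rangle\otimes_{k[z]}\Omega_{k[z]}$ be the divided power
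de Rham complex in one variable. We give the basis elements $z^{[j]}$ and
$z^{[j-1]}dz$ the weight $j$. We let $C_iE$ be the span of the weights
less than $p(i+1)$, and we let $F^jE$ be the span of the weights at least
$j$. Since $z^p$ acts as zero, this makes $E$ a module over
$\Omega_{k[z]}$ in $\mathcal F$. Each positive weight is acyclic, so the
augmentation $E\to k$ is an equivalence in $\mathcal F$.

We write $D\langle1\rangle$ for $D$ with the filtrations $C_{i-1}D$ and
$F^{j-p}D$. The assignment $z^{[j]}\mapsto z^{[j-p]}$, where negative
divided powers are zero, extends to an $\Omega_{k[z]}$-linear chain map.
It gives a sequence
$$0\to E_0\to E\to E\langle1\rangle\to0,\qquad E_0=\Omega_{k[z]}/z^p,$$
which is exact on every step of both filtrations, when $E_0$ is given the
induced ones. For $0\leq r\leq c$, we form the derived tensor product
$$D_r=\Omega_P\otimes_{\Omega_{k[z_1,\dots,z_c]}}
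\big(E_0^{\otimes r}\otimes E^{\otimes(c-r)}\big)$$
in $\mathcal F$. Then $D_0\simeq L\Omega_A$, and there are fiber sequences
$D_{r+1}\to D_r\to D_r\langle1\rangle$. Let $h_r(i)$ be the total
dimension of the cohomology of $Y(D_r;i,pi+\delta)$. By induction on $r$,
it is finite for large $i$, and
$$h_r(i)\leq h_r(i-1)+h_{r+1}(i).$$
If $h_c(i)=0$ for large $i$, then descending induction gives
$h_r(i)=O(i^{c-1-r})$ for $r<c$. So it remains to show that
$C_iD_c\simeq D_c$ and $F^jD_c\simeq0$ for large $i$ and $j$.

With the filtration $C$, the module $E_0$ is equivalent to the cofiber of
$z^p$ on $\Omega_{k[z]}$. So $D_c$ is the Koszul complex of
$f_1^p,\dots,f_c^p$ on $\Omega_P$ with its canonical filtration. This
proves the first claim. It also shows that the natural map
$$D_c\to\bar\Omega=\Omega_P/(f_1^p,\dots,f_c^p)$$
is an equivalence of underlying complexes.

This map respects $F$, if we set
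$F^j\bar\Omega^m=I^{j-m}\bar\Omega^m$ with $I=(f_1,\dots,f_c)$. Now
$\operatorname{gr}_FE_0^{\otimes c}$ has a finite filtration, by
polynomial degree, whose quotients are sums of shifted copies of
$\operatorname{gr}_F\Omega_{k[z_1,\dots,z_c]}/(z_1,\dots,z_c)$. Since the
$f_i$ form a regular sequence, the derived tensor product
$\operatorname{gr}_FD_c$ agrees with the underived one. The latter is
$$A[\bar z_1,\dots,\bar z_c]/(\bar z_1^p,\dots,\bar z_c^p)\otimes_P\Omega_P
=\operatorname{gr}_F\bar\Omega.$$
By induction on $j\geq0$, we conclude that $F^jD_c\simeq F^j\bar\Omega$,
and this is zero for large $j$.
\end{proof}

\section{Proof of Theorems~\ref{thm:rank} and~\ref{thm:comparison}}

In~\cite{hn}, the Frobenius is an isomorphism in small weights and the
canonical map is an isomorphism in large weights. In the absence of
weights, we separate the two maps by means of the factorization
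$p^s=u^st^s$, as one does for $F$-gauges modulo $p$~\cite{gauges}. We
abbreviate
$$V_s=\TC^-(A)/t^s,\qquad U_s=\TC^-(A)/u^s,\qquad N_s=\TP(A)/p^s,$$
and note the cofiber sequence
$$\TC^-(A)/p^s\to V_s\oplus U_s\to\TC^-(A)/(u^s,t^s).$$
Since $\varphi(u)$ and $\operatorname{can}(t)$ are units, the reductions
modulo $p^s$ of $\varphi$ and $\operatorname{can}$ factor through maps
$\varphi\colon V_s\to N_s$ and $\operatorname{can}\colon U_s\to N_s$. For
an integer $w$, we define
$$Z_{s,w}=\operatorname{fiber}\big(\,(\varphi,-t^w\operatorname{can})\colon
V_s\oplus U_s[-2w]\to N_s\,\big).$$
We obtain three cofiber sequences:
\begin{gather}
\TC(A)/p^s\to Z_{s,0}\to\TC^-(A)/(u^s,t^s),\label{eq:one}\\
Z_{s,w}\to Z_{s,0}\to U_s/t^w,\label{eq:two}\\
Z_{s,v}[2v]\to Z_{s,0}\to V_s/u^v.\label{eq:three}
\end{gather}
The first comes from the cofiber sequence above, and the second from
multiplication by $t^w$ on $U_s$. The third comes from multiplication by
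$u^v$ on $V_s$. Here we use that $\varphi(u)$ is a unit times $t^{-1}$ and
that $t$ is invertible on $N_s$.

\begin{proposition}\label{prop:error}
Let $s\geq1$ and $C\geq0$. For large $n$, the length of $\pi_nZ_{s,w}$ is
$O(n^{c-1})$, uniformly for $w$ with $|2w-(p-1)n|\leq C$.
\end{proposition}

\begin{proof}
Suppose first that $s=1$. Then $Z_{1,w}$ is the fiber of the map
$$\THH(A)\to\HP(A)/t^w\HC^-(A)$$
induced by $\varphi$. We recall from~\cite{bms} that source and target are
sheaves for the quasisyntomic topology, and that quasiregular semiperfect
$k$-algebras $S$ form a basis for this topology. For such $S$, both
spectra are even, and $\pi_{2i}$ of the target is $L\Omega_S/F^{i+w}$. On
$\pi_{2i}$ of the source, the map $\varphi$ is the divided Frobenius
modulo $p$, which identifies $\THH_{2i}(S)$ with
$C_iL\Omega_S\subset L\Omega_S$. See Propositions~5.15 and~8.12 and
Theorems~8.14 and~8.17 of op.~cit.

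By descent, the double speed Postnikov filtrations give $Z_{1,w}$ a
complete and exhaustive filtration with graded pieces
$$Y(L\Omega_A;i,i+w)[2i].$$
The $i$th piece contributes to $\pi_n$ only if $0\leq2i-n\leq e+1$. For
these $i$, the integer $\delta=i+w-pi$ lies in a finite set independent of
$n$. So Proposition~\ref{prop:cartier} applies.

In general, the fibers of $V_s\to V_{s-1}$, $U_s\to U_{s-1}$, and
$N_s\to N_{s-1}$ are $V_1[2-2s]$, $U_1[2s-2]$, and $N_1$, mapping in by
$t^{s-1}$, $u^{s-1}$, and $p^{s-1}$. By~\eqref{eq:coefficients}, the
induced maps of fibers are $t^{s-1}\varphi$ and
$t^{1-s}\operatorname{can}$, up to units. Hence, there is a fiber sequence
$$Z_{1,w-2s+2}[2-2s]\to Z_{s,w}\to Z_{s-1,w},$$
and the statement follows by induction on $s$.
\end{proof}

The cyclotomic trace $K_n(A,\Z/p^s)\to\pi_n(\TC(A)/p^s)$ is an isomorphism
for $n>\dim A$ by~\cite[Section~1.2]{cmm}. The homotopy groups of the
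right-hand term in~\eqref{eq:one} are negligible by~\eqref{eq:cells} and
Proposition~\ref{prop:hh}. The groups $\pi_nZ_{s,w(n)}$ and
$\pi_{n-1}Z_{s,w(n)}$ are negligible by Proposition~\ref{prop:error}. So
by~\eqref{eq:one} and~\eqref{eq:two}, both of the maps
$$K_n(A,\Z/p^s)\to\pi_nZ_{s,0}\to\pi_n(U_s/t^{w(n)})$$
have negligible kernel and cokernel. Their composite is the map in
Theorem~\ref{thm:comparison}, which is therefore proved.

Next, we let $v$ depend on $n$ in such a way that $2v=(1-1/p)n+O(1)$. Then
$2v=(p-1)(n-2v)+O(1)$, so Proposition~\ref{prop:error} also applies to the
left-hand term of~\eqref{eq:three} in degrees $n$ and $n-1$. We conclude
that
\begin{equation}\label{eq:conjugate}
\ell(K_n(A,\Z/p^s))=\ell(\pi_n(V_s/u^v))+O(n^{c-1}).
\end{equation}
For $s=1$, we have $V_1=\THH(A)$. So Lemma~\ref{lem:torsionfree} and
Proposition~\ref{prop:hh} give
$$\ell(\pi_n(V_1/u^v))=\sum_{0\leq i<v}\dim\HH_{n-2i}(A)
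=\frac{\tau}{c!}\Big(\Big(\frac n2\Big)^c-\Big(\frac n{2p}\Big)^c\Big)+O(n^{c-1}).$$
This proves Theorem~\ref{thm:rank}.

\section{Proof of Theorem~\ref{thm:summands}}

We will express the lengths of the groups in Theorem~\ref{thm:comparison}
through Hilbert functions. To this end, we lift powers of the cohomology
operators of Gulliksen~\cite{gulliksen} and Eisenbud~\cite{eisenbud} to
$U_s$.

Let $M$ be a graded module over a polynomial ring on finitely many
operators that lower the degree. We say that $M$ is \emph{cofinite} if,
for some $m_0$, the groups $M_m$ with $m\geq m_0$ are finite $p$-groups
and the direct sum of their Pontryagin duals is a finitely generated
module. Cofinite modules are closed under subquotients and extensions, and
every descending chain of submodules stabilizes in the range $m\geq m_0$.
If there are $c$ operators, then $\ell(M_m)$ is eventually a
quasi-polynomial of degree less than $c$ with rational coefficients. So
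there are rational numbers $\mu_0(M)$ and $\mu_1(M)$ such that
\begin{equation}\label{eq:hilbert}
\sum_{\substack{m_0\leq m\leq n\\ m\equiv\epsilon\ (2)}}\ell(M_m)
=\mu_\epsilon(M)\,n^c+O(n^{c-1}).
\end{equation}

\begin{lemma}\label{lem:operators}
Let $s\geq1$ and $q=p^s$. The spectra $\THH(A)/u^j$ with $1\leq j\leq s$
admit $\T$-equivariant $\THH(k)$-linear self-maps $\chi_1,\dots,\chi_c$ of
degree $-2q$, compatible as $j$ varies and commuting up to homotopy, such
that $\pi_*(\THH(A)/u^j)$ is cofinite over $\Z[\chi_1,\dots,\chi_c]$.
\end{lemma}

\begin{proof}
The spectrum $k_s=\THH(k)/u^s=\tau_{<2s}\THH(k)$ is an
$\mathbb E_\infty$-ring with $\T$-action. So is
$$B=k_s\otimes_{\THH(k)}\THH(k[z])\simeq k_s\otimes B^{\operatorname{cy}}(\langle z\rangle)_+,$$
which, in addition, is graded by the powers of $z$. Let $R$ be the graded
endomorphism algebra of the $B$-module $k_s$, with its $\T$-action.
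Non-equivariantly, $B$ is the base change along $k\to k_s$ of
$\HH(k[z])\simeq k[z]\otimes\Lambda(dz)$. Hence,
$$\pi_*R=k[u,\lambda,\varepsilon]/(u^s,\varepsilon^2),$$
where $\lambda$ and $\varepsilon$ have degrees $-2$ and $-1$, and both
lower the weight by one.

In each weight, $\pi_*R$ is concentrated in $2s$ consecutive degrees. So
the only differentials in the homotopy fixed point spectral sequence of
$R$ that can be non-zero are $d_2,d_4,\dots,d_{2s}$. This is a spectral
sequence of $k$-algebras, and $\lambda$ is central. By the Leibniz rule,
$\lambda^{p^r}$ survives $d_{2r}$. So $\lambda^q$ lifts to a
$\T$-equivariant $B$-linear map $\chi\colon k_s\to k_s[2q]$. Now
$$\THH(A)/u^s\simeq(\THH(P)/u^s)\otimes_{B^{\otimes c}}k_s^{\otimes c},$$
with tensor powers over $k_s$, and we let $\chi_i$ act by $\chi$ on the
$i$th factor. Base change along $k_s\to k_j$ gives the operators for
$j\leq s$.

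The Postnikov filtration of $k_j$ gives a filtration of $\THH(A)/u^j$ by
shifts of $\HH(A)$. On these, $\chi_i$ acts as the $q$th power of the
non-equivariant operator $\lambda_i$ induced by $\lambda$. So it suffices
to show that $\HH_*(A)$ is cofinite over $\Z[\lambda_1,\dots,\lambda_c]$,
which we do by Gulliksen's argument.

The fiber of $\lambda\colon k\to k[2]$ is the $\HH(k[z])$-module
$G=\HH(k[z])/z$. We set
$$H_r=\HH(P)\otimes_{\HH(k[z_1,\dots,z_c])}\big(G^{\otimes r}\otimes k^{\otimes(c-r)}\big).$$
Then $H_0=\HH(A)$, and $H_{r+1}$ is the fiber of $\lambda_{r+1}$ on $H_r$.
So the groups $\pi_mH_r$ are finite for large $m$. They vanish for $r=c$,
since $H_c=\HH(P)\otimes_PA$. Suppose that $\pi_*H_{r+1}$ is cofinite over
$\Z[\lambda_{r+2},\dots,\lambda_c]$. Then so is its quotient, the kernel
of $\lambda_{r+1}$ on $\pi_*H_r$. By the graded Nakayama lemma applied to
the dual, $\pi_*H_r$ is cofinite over
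$\Z[\lambda_{r+1},\dots,\lambda_c]$. The claim follows by descending
induction.
\end{proof}

We say that a graded $\Z[t,\chi_1,\dots,\chi_c]$-module $M$ is \emph{tame}
if the kernel $M[t]$ and the cokernel $M/t$ are cofinite over
$\Z[\chi_1,\dots,\chi_c]$. Since $U_j=(\THH(A)/u^j)^{h\T}$ and
$U_j/t=\THH(A)/u^j$, Lemma~\ref{lem:operators} shows that $\pi_*U_j$ is
tame for $j\leq s$.

The cokernel $D$ of a map $M\to M'$ of tame modules is tame. Indeed, $D/t$
is a quotient of $M'/t$. If $J$ is the image of the map, then
$M'[t]\to D[t]\to J/t$ is exact, and $J/t$ is a quotient of $M/t$.

\begin{lemma}\label{lem:tame}
A tame module $M$ has a cofinite quotient $\bar M$ such that
$$\ell((M/t^w)_n)=\sum_{0\leq i<w}\ell(\bar M_{n+2i})+O((n+w)^{c-1}),$$
uniformly for all large $n$ and all $w\geq1$. If $M=\pi_*U_j$ with
$j\leq s$, then the cokernel of the injection
$(M/t^w)_n\to\pi_n(U_j/t^w)$ also has length $O((n+w)^{c-1})$.
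\end{lemma}

\begin{proof}
We choose $m_0$ and $r$ such that the descending chain $M[t]\cap t^iM$ is
constant for $i\geq r$ in all degrees at least $m_0$, and we set
$\bar M=M/(tM+M[t^r])$. Multiplication by $t^i$ is an isomorphism
$$(M/(tM+M[t^i]))_{n+2i}\to(t^iM/t^{i+1}M)_n.$$
Let $n\geq m_0$ and $i>r$, and let $x\in M_{n+2i}$ satisfy $t^ix=0$. Then
$t^{i-1}x$ lies in $M[t]\cap t^{i-1}M$, so it is equal to $t^iy$ for some
$y$, and $x-ty\in M[t^{i-1}]$. Repeating this, we find that
$x\in tM+M[t^r]$. So the source of the isomorphism is $\bar M_{n+2i}$ for
all $i\geq r$. The $r$ remaining terms are quotients of $(M/t)_{n+2i}$,
and the first statement follows.

Now let $M=\pi_*U_j$. After increasing $m_0$, the groups $\pi_m(U_j/t^w)$
with $m\geq m_0$ are finite by~\eqref{eq:cells}. Since $U_j$ is the limit
of the $U_j/t^w$, the group $M_m$ is the limit of these finite groups. So
$\bigcap_it^iM$, and hence $M[t]\cap t^rM$, vanishes in degrees at least
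$m_0$.

The cokernel in the statement is the kernel of
$t^w\colon M_{n+2w-1}\to M_{n-1}$. If $x$ is a non-zero element of this
kernel, then the last non-zero term $t^ix$ of the sequence $x,tx,\dots$
lies in $M[t]\cap t^iM$, so $i<r$. Therefore, the kernel is contained in
$M[t^r]$, which is cofinite.
\end{proof}

Since $n+2w(n)=pn+O(1)$, Lemma~\ref{lem:tame} and~\eqref{eq:hilbert} show
that for $M$ tame and $n\equiv\epsilon\pmod2$,
\begin{equation}\label{eq:window}
\ell((M/t^{w(n)})_n)=(p^c-1)\,\mu_\epsilon(\bar M)\,n^c+O(n^{c-1}).
\end{equation}
We draw two conclusions from this formula.

First, we apply it to the cokernel $D$ of $\pi_*U_s\to\pi_*U_1$. The maps
in Theorem~\ref{thm:comparison} are compatible with reduction of
coefficients. So by that theorem and Lemma~\ref{lem:tame}, the cokernel of
$K_n(A,\Z/p^s)\to K_n(A,\Z/p)$ has the same length as $(D/t^{w(n)})_n$, up
to $O(n^{c-1})$. Hence, there are rational numbers $\beta_{s,\epsilon}$
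such that for $n\equiv\epsilon\pmod 2$,
\begin{equation}\label{eq:cokernel}
\dim\operatorname{coker}\big(K_n(A,\Z/p^s)\to K_n(A,\Z/p)\big)
=\beta_{s,\epsilon}\,n^c+O(n^{c-1}).
\end{equation}

Second, we claim that
\begin{equation}\label{eq:sublinear}
\lim_{s\to\infty}\ \limsup_{n\to\infty}\ \frac{\ell(K_n(A,\Z/p^s))}{s\,n^c}=0.
\end{equation}
We prove this by comparing~\eqref{eq:conjugate} with
Theorem~\ref{thm:comparison}. Let $m_s=\mu_0(\bar M)+\mu_1(\bar M)$ for
$M=\pi_*U_s$, and fix $s,a\geq1$. By Theorem~\ref{thm:comparison},
Lemma~\ref{lem:tame}, and~\eqref{eq:window},
$$\sum_{n\leq n'<n+2a}\ell(K_{n'}(A,\Z/p^s))=a(p^c-1)\,m_s\,n^c+O(n^{c-1}).$$
On the other hand, we may choose $v$ in~\eqref{eq:conjugate} to be a
multiple of $a$, and to be the same for all $n'$ in this sum. Then
$V_s/u^v$ has a filtration with quotients
$$(V_s/u^a)[2ai]=(U_a/t^s)[2ai],\qquad 0\leq i<v/a.$$
So, up to $O(n^{c-1})$, the sum is at most the sum of the
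$\ell(\pi_m(U_a/t^s))$ over $n/p\leq m\leq n$. We estimate these by
Lemma~\ref{lem:tame}, applied to $\pi_*U_a$ with $w=s$. Dividing by $n^c$
and letting $n$ tend to infinity, we obtain
$$a(p^c-1)\,m_s\leq s(1-p^{-c})\,m_a+C_a,$$
where $C_a$ is independent of $s$. Therefore, $\rho=\limsup_sm_s/s$
satisfies $\rho\leq p^{-c}m_a/a$ for every $a$. So $\rho$ is finite and
$\rho\leq p^{-c}\rho$. We conclude that $\rho=0$, which
proves~\eqref{eq:sublinear}.

We now return to a general $X$. Summing over the singular points, we see
that~\eqref{eq:cokernel} and~\eqref{eq:sublinear} hold for $X$ as well. We
abbreviate $K_n=K_n(X)$ and consider the exact sequences
$$0\to K_n/p^s\to K_n(X,\Z/p^s)\to K_{n-1}[p^s]\to0.$$
They identify the cokernel in~\eqref{eq:cokernel} with
$K_{n-1}[p]/(K_{n-1}[p]\cap p^{s-1}K_{n-1})$, which has dimension
$\sum_{j<s}\nu_j(K_{n-1})$. This proves the first statement of the
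theorem, with
$\alpha_{s,\epsilon}=\beta_{s+1,1-\epsilon}-\beta_{s,1-\epsilon}$.

Finally, for an abelian group $G$ with $G/p$ and $G[p]$ finite, we have
$$\begin{aligned}
\dim G/p&=\textstyle\sum_{j<s}\nu_j(G)+\dim(p^{s-1}G/p^sG),\\
\dim G[p]&=\textstyle\sum_{j<s}\nu_j(G)+\dim(G[p]\cap p^{s-1}G).
\end{aligned}$$
The last terms are non-increasing in $s$, so they are at most
$\ell(G/p^s)/s$ and $\ell(G[p^s])/s$, respectively. We take $G=K_n$ with
$n\equiv\epsilon\pmod2$, divide by $n^c$, and let first $n$ and then $s$
tend to infinity. By~\eqref{eq:sublinear}, both $\dim(K_n/p)/n^c$ and
$\dim(K_n[p])/n^c$ converge to $\sum_s\alpha_{s,\epsilon}$. The formula
for $\sum_s(\alpha_{s,0}+\alpha_{s,1})$ now follows from
Theorem~\ref{thm:rank} and the exact sequence above with $s=1$. This
proves Theorem~\ref{thm:summands}.

\begin{remark}\label{rem:final}
For the cusp $y^a=x^b$ over $\mathbb F_p$ with $p\nmid ab$, the formula
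in~\cite{hn} gives
$$\alpha_{s,0}=\tfrac12(a-1)(b-1)(1-p^{-1})^2p^{1-s},\qquad\alpha_{s,1}=0.$$
In this case, $\sum_ss\,\alpha_{s,0}=\frac12(a-1)(b-1)$ is also the
leading coefficient of the length of the even relative $K$-groups. For
general $X$, Theorem~\ref{thm:summands} shows only that
$\sum_ss\,\alpha_{s,\epsilon}$ is a lower bound for the corresponding
coefficient. Our argument does not bound the orders of the $o(n^c)$
largest summands.
\end{remark}

\end{document}
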